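\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}

\title{On Normal Subgroups of Monomial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dornhoff asked whether a normal subgroup $N$ of an M-group is again an M-group. We answer this question when $N$ has nonabelian Sylow $p$-subgroups for just one prime $p$. For $p=2$ the answer is known to be no, and we prove that for every odd $p$ it is yes. The proof shows that the irreducible characters of $N$ have nilpotent linear limits. We also construct M-groups of order $4p^ar^b$ in which this last property fails for a normal subgroup of odd order.
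\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A character is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{M-group} if every member of $\Irr(G)$ is monomial. By Taketa's theorem, M-groups are solvable. If $N\unlhd G$ and $\theta\in\Irr(N)$, we denote by $G(\theta)$ the stabilizer of $\theta$, and by $\Irr(G|\theta)$ the set of irreducible characters of $G$ above $\theta$.

Dornhoff \cite{do} proved that normal Hall subgroups of M-groups are M-groups, and asked whether the same is true of all normal subgroups. Dade \cite{da1} and van der Waall \cite{wa} found a counterexample of order $2^9\cdot 7$. The answer is positive for nilpotent-by-supersolvable groups of odd order (Parks \cite{pa}), for groups with a Sylow tower (Gunter \cite{gu}), for groups of odd order $p^aq^b$ (Loukaki \cite{lo1}), and for groups of odd order and Fitting height at most $3$ (Huang and Hua \cite{hh}). For single characters, Dade \cite{da2} showed that in a solvable group a monomial irreducible character of odd prime power degree has monomial constituents on every normal subgroup.

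The group of Dade and van der Waall has nonabelian Sylow subgroups only for the prime $2$. Our main result says that no odd prime can play this role.

\begin{thmA}
Let $N$ be a normal subgroup of an M-group $G$, and let $p$ be an odd prime. If the Sylow $q$-subgroups of $N$ are abelian for all $q\ne p$, then $N$ is an M-group. More generally, $N$ is an M-group if it has a normal subgroup $L$ such that $N/L$ is supersolvable and the Sylow $q$-subgroups of $L$ are abelian for all $q\neq p$.
\end{thmA}

Nothing is assumed about $G/N$, and both $|N|$ and $|G:N|$ may be even. The Fitting height, the $p$-length and the number of prime divisors of $N$ are unbounded, as one sees from iterated wreath products of cyclic groups of orders $p,q_1,p,q_2,\dots$, with distinct primes $q_i\ne p$. The hypothesis on $N$ alone does not make it an M-group. For example, it holds for an extraspecial group of order $5^3$ extended by an automorphism of order $3$.

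Linear characters are passed to their stabilizers throughout the proof, and we recall the terminology of \cite{lo1}. Let $N\unlhd G$ and $\theta\in\Irr(N)$. Suppose that $A\unlhd G$ is contained in $N$, and that $\alpha$ is a linear character of $A$ under $\theta$. If $\theta_\alpha$ is the Clifford correspondent of $\theta$, then $(G(\alpha),N(\alpha),\theta_\alpha)$ is a \emph{linear reduction} of $(G,N,\theta)$. Repeating this until no proper reduction is left, we reach a \emph{linear limit} $(G^*,N^*,\theta^*)$. We call it \emph{nilpotent} if $N^*/\Ker(\theta^*)$ is nilpotent. In that case $\theta=(\theta^*)^N$ is monomial. Loukaki obtained her result from the following, which is Main Theorem 1 in \cite{lo1}.

\begin{thm}[Loukaki]\label{louk}
Let $G$ be an M-group of odd order $p^aq^b$, let $N\unlhd G$ and let $\theta\in\Irr(N)$. Then $(G,N,\theta)$ has a nilpotent linear limit.
\end{thm}

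We obtain the same conclusion in our situation.

\begin{thm}\label{limit}
Let $N$ be a normal subgroup of an M-group $G$, and let $p$ be an odd prime. Assume that the Sylow $q$-subgroups of $N$ are abelian for all $q\ne p$. Then, for every $\theta\in\Irr(N)$, the triple $(G,N,\theta)$ has a nilpotent linear limit, and all the members of $\Irr(G(\theta)|\theta)$ are monomial.
\end{thm}

Theorems \ref{louk} and \ref{limit} suggest that nilpotent linear limits might exist for every normal subgroup of odd order in an arbitrary M-group. This would imply that all such subgroups are M-groups. In Section 3 we show that it is false, already when $|N|$ has two prime divisors.

\begin{thm}\label{example}
For every odd prime $r$ there are an odd prime $p\neq r$ and an M-group $G$ of order $4p^7r^b$, with cyclic Sylow $2$-subgroups, that has a normal subgroup $N$ of odd order and a character $\theta\in\Irr(N)$ with the following properties.\\
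(1) Some $\chi\in\Irr(G|\theta)$ of odd degree has a Clifford correspondent in $\Irr(G(\theta)|\theta)$ that is not monomial.\\
(2) No linear limit of $(G,N,\theta)$ is nilpotent.
\end{thm}

So Theorem \ref{limit} does not extend to two odd primes, and in Theorem \ref{louk} the assumption on the order cannot be moved from $G$ to $N$. We do not settle Dornhoff's question for all groups of odd order, and it remains open there.

\section{Normal subgroups with one nonabelian Sylow subgroup}

The first lemma is well known (see Problem 6.11 in \cite{is1}).

\begin{lemma}\label{lin}
Let $\alpha$ be a linear character of $A\unlhd G$. If $\chi\in\Irr(G|\alpha)$ is monomial, then so is its Clifford correspondent in $\Irr(G(\alpha)|\alpha)$.
\end{lemma}

\begin{proof}
Write $\chi=\mu^G$, where $\mu$ is a linear character of $M$. After conjugation, the irreducible character $\mu^{MA}$ lies above $\alpha$. Then $\mu$ and $\alpha$ agree on $M\cap A$, so they define a linear character $\mu'$ of $M(\alpha)A$. By Clifford's theorem $(\mu')^{MA}$ is irreducible. It lies above $\mu$, and so equals $\mu^{MA}$. Hence the Clifford correspondent of $\chi$ is $(\mu')^{G(\alpha)}$.
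\end{proof}

We shall twice use the fact that a nilpotent group whose characteristic abelian subgroups are all central has class at most $2$. Indeed, if the class is $c\geq3$, then the $(c-1)$-st term of the lower central series is abelian and not central.

\begin{lemma}\label{cliff}
Let $G$ be an M-group, $N\unlhd G$ and $\theta\in\Irr(N)$. If $(G,N,\theta)$ has a nilpotent linear limit, then every member of $\Irr(G(\theta)|\theta)$ is monomial.
\end{lemma}

\begin{proof}
Let $(G^*,N^*,\theta^*)$ be such a limit. Modulo the core of $\Ker(\theta^*)$ in $G^*$, the group $N^*$ is nilpotent, and every abelian normal subgroup of $G^*$ inside $N^*$ is central in $G^*$. In this quotient $N^*$ has class at most $2$, and $\theta^*$ is fully ramified over a faithful character of its center. Hence $\theta^*$ is $G^*$-invariant. The Frattini argument, applied to each reduction in turn, now gives $G(\theta)=NG^*$.

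Let $\chi\in\Irr(G|\theta)$. Taking Clifford correspondents along the same reductions, we reach $\chi^*\in\Irr(G^*|\theta^*)$, which is monomial by Lemma \ref{lin}. The character $(\chi^*)^{G(\theta)}$ lies above $\theta$ and induces $\chi$. So the Clifford correspondent of $\chi$ over $\theta$ is monomial.
\end{proof}

A symplectic $\F_pG$-module is \emph{anisotropic} if it has no nonzero isotropic submodule, and \emph{hyperbolic} if it has a submodule $X$ with $X=X^\perp$. In an anisotropic module every submodule is nondegenerate, so the module is completely reducible. We need Theorem 3.2 of \cite{da2}, and this is the only place where the oddness of $p$ enters.

\begin{lemma}[Dade]\label{dade}
Let $p$ be an odd prime, $G$ a $p$-solvable group and $M$ a subgroup of $p$-power index. A symplectic $\F_pG$-module that is hyperbolic for $M$ is hyperbolic for $G$.
\end{lemma}

We also use three standard facts on $p$-special characters of a solvable group $G$ (see Chapter 2 of \cite{is2}). They have $p$-power degree, and their constituents on normal subgroups are $p$-special. One of them lies above each $G$-invariant irreducible character $\gamma$ of a normal $p$-subgroup $E$. If $G/E$ is a $p'$-group, then only one of them lies above $\gamma$, and it extends $\gamma$.

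The next lemma is a form of a theorem of Loukaki \cite{lo1,lo2}. The argument with weight spaces is that of Lemma 2.1 in \cite{hh}.

\begin{lemma}\label{central}
Let $p$ be an odd prime, $G$ a solvable group, and $Z\leq E$ normal $p$-subgroups of $G$ with $Z\leq Z(G)$. Assume that $Z$ is maximal among the abelian normal subgroups of $G$ inside $E$. Assume also that $\lambda\in\Irr(Z)$ is faithful and that every member of $\Irr(G|\lambda)$ is monomial. Then $V=E/Z$ is an anisotropic symplectic $\F_pG$-module. Furthermore, if $E\leq S\unlhd G$ and $S/E$ is a $p'$-group, then $S=E\times O_{p'}(S)$.
\end{lemma}

\begin{proof}
The maximality of $Z$ shows that $Z=Z(E)$ and that $E$ has class at most $2$. If $V$ had exponent $p^k$ with $k\geq2$, then its $p^{k-1}$-th powers would give a larger abelian normal subgroup. So $V$ is elementary abelian, and commutation followed by $\lambda$ makes it symplectic. It is anisotropic, again by maximality.

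Let $\gamma$ be the unique member of $\Irr(E|\lambda)$, and let $\hat\gamma$ be its $p$-special extension to $S$. Choose a $p$-special $\chi\in\Irr(G|\gamma)$. Then $\chi_S$ is a multiple of $\hat\gamma$. Write $\chi=\mu^G$, where $\mu$ is a linear character of $M$. Then $Z\leq M$ and $|G:M|$ is a power of $p$. Hence $M\cap S=(M\cap E)Q$ for a Hall $p'$-subgroup $Q$ of $S$. By Mackey's formula there is an integer $d\ge 1$ with
$$
(\mu_{M\cap S})^S=d\hat\gamma\qquad\text{and}\qquad(\mu_{M\cap E})^E=d\gamma .
$$
In a module affording $\hat\gamma$, let $W$ be the space of all vectors on which $M\cap E$ acts through $\mu$. The second equation gives $\dim W=d$. The first then shows that $M\cap S$ acts on the whole of $W$ through $\mu$. In particular, $Q$ acts on $W$ by scalars.

The subspace $X=(M\cap E)/Z$ is isotropic, because $\mu$ is linear and extends $\lambda$. The group $C=C_E(M\cap E)$ preserves $W$, and $C/Z=X^\perp$. Now $[C,Q]$ acts trivially on $W$, and hence so does $[[C,Q],C]$. The latter group lies in $Z$, so it is trivial. Thus $[X^\perp,Q]\leq X$.

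Let $V_1=[V,Q]=[V,S]$, which is a $G$-submodule, and let $X_1=X\cap V_1$. We have $V=C_V(Q)\perp V_1$ and $X=C_X(Q)\oplus X_1$. So the perpendicular space of $X_1$ in $V_1$ is
$$
X^\perp\cap V_1=[X^\perp,Q]\leq X_1 .
$$
Hence $V_1$ is hyperbolic for $M$, and therefore for $G$, by Lemma \ref{dade}. As $V$ is anisotropic, $V_1=0$. So $Q$ centralizes both $E/Z$ and $Z$, and thus it centralizes $E$.
\end{proof}

Lemma \ref{central} applies only when all the characters above a character of a central $p$-subgroup are monomial. A reduction along a normal $p'$-subgroup can destroy this property, unless the linear character extends to its stabilizer. The next lemma provides subgroups for which it does extend.

\begin{lemma}\label{split}
Let $L$ be a normal subgroup of a solvable group $G$, and assume that the Sylow $q$-subgroups of $L$ are abelian for all $q\neq p$. If $O_{p',p}(L)$ is not nilpotent, then $L$ contains a nontrivial abelian normal $p'$-subgroup of $G$ that has a complement in $G$.
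\end{lemma}

\begin{proof}
Let $K=O_{p'}(L)$. If $K$ is abelian, put $M=O_{p',p}(L)$. Otherwise let $M$ be the last nonabelian term of the derived series of $K$, and note that the nilpotent quotients of $M$ are abelian. In both cases $M\unlhd G$, and the nilpotent residual $A$ of $M$ is a nontrivial abelian $p'$-group. An abelian nilpotent residual is complemented by a Carter subgroup (see Sections VI.7 and VI.12 of \cite{hu}). So $M=AC$ with $A\cap C=1$, where $C$ is self-normalizing in $M$ and unique up to $M$-conjugacy. By the Frattini argument, $N_G(C)$ is a complement to $A$ in $G$.
\end{proof}

Theorems A and \ref{limit} are both consequences of the following statement.

\begin{thm}\label{induct}
Let $p$ be an odd prime, and let $Z\leq L\leq N$ be normal subgroups of a solvable group $G$, where $Z$ is a central $p$-subgroup. Assume that $N/L$ is supersolvable and that the Sylow $q$-subgroups of $L$ are abelian for all $q\ne p$. Let $\lambda\in\Irr(Z)$ be such that every member of $\Irr(G|\lambda)$ is monomial. Then every $\theta\in\Irr(N|\lambda)$ is monomial. If $L=N$, then $(G,N,\theta)$ has a nilpotent linear limit.
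\end{thm}

\begin{proof}
We argue by induction on $|G:Z|$, and we may assume that $\lambda$ is faithful. Both conclusions hold for $(G,N,\theta)$ as soon as they hold for one of its linear reductions. Let $E=O_p(L)$ and $K=O_{p'}(L)$.

\begin{step}
We may assume that $Z$ is maximal among the abelian normal subgroups of $G$ inside $E$.
\end{step}

\begin{proof}
Let $A>Z$ be such a subgroup, and let $\alpha\in\Irr(A)$ lie under $\theta$. By Lemma \ref{lin}, every member of $\Irr(G(\alpha)|\alpha)$ is monomial. So the inductive hypothesis applies to $G(\alpha)/\Ker(\alpha)$, with the images of $A$, $L(\alpha)$ and $N(\alpha)$ in place of $Z$, $L$ and $N$.
\end{proof}

\begin{step}
We may assume that $O_{p',p}(L)=K\times E$ and that $K$ is abelian.
\end{step}

\begin{proof}
This holds if $O_{p',p}(L)$ is nilpotent. Otherwise Lemma \ref{split} gives $G=A\rtimes H$, where $1\neq A\leq L$ is an abelian $p'$-group. Let $\alpha\in\Irr(A)$ lie under $\theta$. Then $\alpha$ extends to a linear character $\hat\alpha$ of $G(\alpha)=A\rtimes H(\alpha)$ that is trivial on $H(\alpha)$. As $\hat\alpha$ has $p'$-order, it is trivial on $Z$.

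Multiplication by $\hat\alpha$ is a bijection from $\Irr(G(\alpha)/A)$ to $\Irr(G(\alpha)|\alpha)$, and it preserves monomiality in both directions. By Lemma \ref{lin}, every irreducible character of $G(\alpha)/A$ above $\lambda$ is therefore monomial. Write $\theta_\alpha=\hat\alpha_{N(\alpha)}\theta_0$, where $\theta_0\in\Irr(N(\alpha)/A)$. The inductive hypothesis applies to $\theta_0$, so $\theta_0$ and $\theta_\alpha$ are monomial.

Multiplication by $\hat\alpha$ also turns a sequence of linear reductions of $\theta_0$ into one of $\theta_\alpha$, and it does not affect the nilpotency of the image of a representation. So the second conclusion passes from $\theta_0$ to $\theta_\alpha$ as well.
\end{proof}

\begin{step}
$L=K\times E$.
\end{step}

\begin{proof}
Let $S=O_{p',p,p'}(L)$. By Step 2, $S/E$ is a $p'$-group. Step 1 and Lemma \ref{central} give $S=E\times K=O_{p',p}(L)$. As $L$ is solvable, $S=L$.
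\end{proof}

If $L=N$, then $N$ is nilpotent and both conclusions follow. In general we need one more step.

\begin{step}
$N/K$ is supersolvable.
\end{step}

\begin{proof}
Let $S/L=O_{p'}(N/L)$ and $R/S=O_p(N/S)$. Then $S/E$ is a $p'$-group, so $S$ centralizes $V=E/Z$ by Lemma \ref{central}. Thus the normal subgroup $R$ of $G$ acts as a $p$-group on the completely reducible module $V$, and hence it acts trivially. Since $N/L$ is supersolvable, $N/R$ is abelian of exponent dividing $p-1$. So all the $N$-composition factors of $V$ have order $p$. As $Z$ is central and $N/L$ is supersolvable, the step follows.
\end{proof}

Thus $N$ is abelian-by-supersolvable, and so it is an M-group by Theorem 6.23 in \cite{is1}.
\end{proof}

\begin{proof}[Proof of Theorems A and \ref{limit}]
In Theorem A we may replace $L$ by the supersolvable residual of $N$, which is normal in $G$. Now apply Theorem \ref{induct} with $Z=1$. For Theorem \ref{limit}, take $Z=1$ and $L=N$, and then use Lemma \ref{cliff}.
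\end{proof}

Groups of order $q$ or $q^2$ are abelian, so we have the following.

\begin{cor}
Let $p$ be an odd prime and $m$ a cube-free integer. Then every normal subgroup of order $p^am$ in an M-group is an M-group.
\end{cor}

\section{An odd order normal subgroup without nilpotent linear limits}

We now prove Theorem \ref{example}. The example rests on a symplectic plane that is anisotropic for a dicyclic group of order $4r$, but hyperbolic for all its proper subgroups. As in the example of Huang and Hua \cite{hh}, we let an element of order $r^2$ permute the factors of a direct product, while its $r$-th power acts unipotently on each of them.

Fix an odd prime $r$. Choose a prime $p\equiv1\pmod{4r}$ that divides $r^m+1$ for some $m$. A Zsigmondy prime divisor of $r^{4r}-1$ will do, with $m=2r$. (For $r=3$ one can also take $p=61$ and $m=5$.) Let $F$ be the field of order $r^{2m}$, and write $\bar a=a^{r^m}$. Let $Y$ be the additive group of the subfield of order $r^m$. The form $\langle a,b\rangle=\Tr(a\bar b)$, where $\Tr$ is the trace to $\F_r$, is symmetric and nondegenerate. Fix $\epsilon\in F^\times$ of order $p$, so that $\epsilon\bar\epsilon=1$.

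We first define the group that will act. Let
$$
T=(\langle x\rangle\times Y)\rtimes\langle s\rangle\qquad\text{and}\qquad T_0=\langle x^r\rangle\times Y,
$$
where $x$ has order $r^2$, and $s$ has order $4$ and inverts $\langle x\rangle\times Y$. Then $T$ is supersolvable. The group $T/T_0$ is dicyclic of order $4r$, and its proper subgroups are cyclic of order dividing $p-1$. Take $\zeta\in\F_p^\times$ of order $r$. We let $T/T_0$ act on two copies $V$ and $U$ of $\F_p^2$ by
\begin{align*}
(v_1,v_2)^x&=(\zeta v_1,\zeta^{-1}v_2), & (v_1,v_2)^s&=(v_2,-v_1) &&\text{on } V,\\
(u_1,u_2)^x&=(\zeta^2 u_1,\zeta^{-2}u_2), & (u_1,u_2)^s&=(u_2,u_1) &&\text{on } U.
\end{align*}
The module $V$ is irreducible. The form $\omega(v,v')=v_1v_2'-v_2v_1'$ is $T$-invariant, and the map $\beta(v,v')=(v_1v_1',v_2v_2')$ from $V\times V$ to $U$ is $T$-equivariant.

Let $P=V\oplus V\oplus U\oplus\F_p$. For $g=(d,e,u,z)$ and $g'=(d',e',u',z')$ put
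$$
[g,g']=\big(0,\;0,\;\beta(d,e')-\beta(d',e),\;\omega(d,d')+\omega(d,e')+\omega(e,d')\big).
$$
The product $gg'=g+g'+\frac12[g,g']$ makes $P$ a group of order $p^7$ with this commutator map, and $T$ acts on it by automorphisms. We need the $T$-invariant subgroups
$$
A=\{(0,e,u,z)\}\qquad\text{and}\qquad P_1=\{(d,0,0,z)\}.
$$
Here $A$ is abelian and normal in $P$, while $P_1$ is extraspecial of order $p^3$ and $P=AP_1$. Let
$$
\Gamma=P\rtimes T\qquad\text{and}\qquad\Gamma_0=AT_0\langle s\rangle .
$$
We call a subgroup of $\Gamma$ \emph{full} if it maps onto $\Gamma/PT_0\cong T/T_0$.

\begin{lemma}\label{easy}
Let $S\leq\Gamma$, and let $H$ be a central extension of $S$ by an $r$-group. Then $H$ is an M-group in each of the following cases:\\
(i) $S$ is not full;\\
(ii) $S\cap P$ is abelian;\\
(iii) $P\leq S$.
\end{lemma}

\begin{proof}
The group $H$ has a normal Sylow $p$-subgroup, which we identify with $S\cap P$, and the quotient by it is supersolvable. This proves (ii). The inverse image in $H$ of $S\cap PT_0$ is nilpotent and normal, so it centralizes every chief factor. In case (i), therefore, $H$ acts on each of its $p$-chief factors through a cyclic group of order dividing $p-1$. So $H$ is supersolvable.

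In case (iii), let $\chi\in\Irr(H)$ lie above $\alpha\in\Irr(A)$. If $S(\alpha)$ is not full, then $\chi$ is monomial by (i) applied to $H(\alpha)$. Otherwise, after conjugation in $P$, a Hall $p'$-subgroup of $S(\alpha)$ is a full subgroup of $T$. So $\alpha$ is trivial on $[A,T]=\{(0,e,u,0)\}$. If $\alpha=1$, then $\chi$ is a character of $H/A$, which is abelian-by-supersolvable. If $\alpha\ne1$, then $P(\alpha)=A$, because $\omega$ is nondegenerate. Now (ii) applies to $H(\alpha)$.
\end{proof}

Next we define the group that is acted on. Let $Q_0$ be the set of quadruples $(a,b,c,w)$, with $a,b,w\in F$ and $c\in\F_r$, multiplied by the rule
$$
(a,b,c,w)(a',b',c',w')=(a+a',\;b+b',\;c+c'+\langle a',w\rangle,\;w+w').
$$
Its center is $Z_0=\{(0,b,c,0)\}$, its derived subgroup is $\{(0,0,c,0)\}$, and $B_0=\{(a,b,c,0)\}$ is an abelian normal subgroup. We let $\Gamma_0$ act on $Q_0$ by
\begin{align*}
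(a,b,c,w)^{g}&=(\epsilon^ka,\;\epsilon^kb,\;c,\;\epsilon^kw)\quad\text{for } g=(0,e,u,z),\ k=u_1+u_2,\\
(a,b,c,w)^{x^r}&=(a,\;b+a,\;c,\;w),\\
(a,b,c,w)^{y}&=(a,\;b+yw,\;c,\;w)\quad\text{for } y\in Y,\\
(a,b,c,w)^{s}&=(-a,\;b,\;c,\;-w).
\end{align*}
These maps are automorphisms of $Q_0$ that preserve $B_0$. Those of the first three kinds commute with each other. The last commutes with those of the first kind and inverts those of the second and third. So this is an action.

Fix a nontrivial character $\psi$ of the additive group $\F_r$. For $\nu\in F$ and $\lambda\in\F_r^\times$, let $\phi_{\nu,\lambda}$ be the character
$$
(0,b,c,0)\mapsto\psi(\langle b,\nu\rangle+\lambda c)
$$
of $Z_0$. It is fully ramified in $Q_0$. The unique irreducible character $\kappa_{\nu,\lambda}$ above it is induced from any extension of $\phi_{\nu,\lambda}$ to $B_0$. These are all the nonlinear irreducible characters of $Q_0$. They are fixed by $T_0\langle s\rangle$, since this group centralizes $Z_0$.

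\begin{lemma}\label{gadget}
Assume that $\kappa_0\in\Irr(Q_0)$ is fixed by $x^r$ and $s$, but not by $A$. Then $\kappa_0=\kappa_{\nu,\lambda}$ with $\nu\ne0$. Furthermore, there are $y\in Y$ and $q_0\in B_0$ such that $yq_0$ centralizes $Q_0/\Ker(\kappa_0)$, while $[q_0,x^r]$ lies in $Z_0$ and $\phi_{\nu,\lambda}([q_0,x^r])\neq1$.
\end{lemma}

\begin{proof}
A linear character fixed by $s$ is trivial on the coordinates $a$ and $w$, and one fixed by $x^r$ is trivial on the coordinate $b$. As $\kappa_0\neq1$, it follows that $\kappa_0=\kappa_{\nu,\lambda}$ for some $\nu$ and $\lambda$. Since $A$ fixes $\kappa_{0,\lambda}$, we have $\nu\neq0$.

The trace is not identically zero on $Y$, because $r$ is odd. So we can choose $y\in Y$ with $\Tr(y\nu\bar\nu)\ne0$. Put $a_0=-y\nu/\lambda$ and $q_0=(a_0,0,0,0)$. Conjugation by $yq_0$ multiplies $(a,b,c,w)$ by $(0,yw,\langle a_0,w\rangle,0)$. This element lies in $\Ker(\kappa_0)$, since $\langle yw,\nu\rangle+\lambda\langle a_0,w\rangle=0$. Finally $[q_0,x^r]=(0,a_0,0,0)$, and $\langle a_0,\nu\rangle=-\Tr(y\nu\bar\nu)/\lambda\neq0$.
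\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $G=Q\rtimes\Gamma$ be the twisted wreath product defined by the action of $\Gamma_0$ on $Q_0$. Thus $Q$ is the direct product of the $p^2r$ conjugates $Q_0^t$, where $t$ runs over a right transversal for $\Gamma_0$ in $\Gamma$. The order of $G$ has the required form, and $\langle s\rangle$ is a Sylow $2$-subgroup. We put
$$
N=QP\langle x\rangle ,
$$
which is a normal subgroup of odd order.

\begin{claim}\label{mgroup}
$G$ is an M-group.
\end{claim}

\begin{proof}
Let $\chi\in\Irr(G)$ lie above $\kappa\in\Irr(Q)$, and let $S=\Gamma(\kappa)$. The character $\kappa$ is a product of components, one for each factor $Q_0^t$. Let $B$ be the product of the groups $Q_0^t$ on which the component is linear and of the groups $B_0^t$ for the remaining $t$. Then $B\unlhd QS$, and $\kappa=\mu^Q$ for a linear character $\mu$ of $B$. Let $J$ be the stabilizer of $\mu$ in $QS$. Then $QJ=QS$ and $Q\cap J=B$, so $J/\Ker(\mu)$ is a central extension of $S$ by an $r$-group. Clifford's theorem, used twice, shows that $\chi$ is induced from some $\chi_1\in\Irr(J|\mu)$.

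By Lemma \ref{easy} we may assume that $S$ is full, that $S\cap P\nleq A$ and that $P\nleq S$. Since $P/A\cong V$ is irreducible, we get $P=A(S\cap P)$. Hence $A\nleq S$ and $\Gamma=\Gamma_0S$. So $S$ permutes the factors of $Q$ transitively. The normal subgroup $A$ of $\Gamma$ normalizes every factor and moves some component of $\kappa$. Therefore it moves all of them.

After conjugation, a Hall $p'$-subgroup of $S$ lies in $T$ and contains $s$. Being full, it also contains an element of $xT_0$, and the $r$-th power of this element is $x^r$. So Lemma \ref{gadget} applies to the component $\kappa_0$ of $\kappa$ on $Q_0$. In particular, all the components are nonlinear. Thus $B=\prod_tB_0^t$, and $\kappa$ is fully ramified over $Z(Q)$. The normal subgroup $T_0$ of $\Gamma$ centralizes $Z(Q)$, so it fixes $\kappa$. It follows that $S=(S\cap P)T$.

The group $Y$ centralizes $B$ and $Q/B$, so $BY$ is an abelian normal subgroup of $G$ contained in $J$. Let $\mu'\in\Irr(BY)$ lie under $\chi_1$. We shall show that the image of $J(\mu')$ in $\Gamma$ is not full. As $\chi$ is induced from $J(\mu')$, Lemma \ref{easy}(i) will then finish the proof.

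Let $D\subseteq S\cap P$ be a transversal for $A$ in $P$. The elements $dx^i$, with $d\in D$ and $0\leq i<r$, form a right transversal for $\Gamma_0$ in $\Gamma$. They fix $\kappa$ and centralize $Y$. Take $y$ and $q_0$ as in Lemma \ref{gadget}, and put
$$
\hat y=y\prod_{d\in D}\prod_{i=0}^{r-1}q_0^{\,dx^i}\in BY .
$$
We work modulo $\Ker(\kappa)$, which is normal in $QS$ and contained in $\Ker(\mu)$. By construction $\hat y$ commutes with $Q$, and it commutes with $Y$ because $BY$ is abelian. The centralizer of $Q$ in $Q\langle y\rangle$ is $\langle\hat y\rangle Z(Q)$. The $p$-group $S\cap P$ normalizes this $r$-group, and acts trivially both on $Z(Q)$ and on the quotient by $Z(Q)$. So $S\cap P$ also commutes with $\hat y$.

On the other hand, $x^r$ centralizes $P$, and therefore
$$
\hat y^{\,x}=\hat y\prod_{d\in D}[q_0,x^r]^{d}.
$$
The last product lies in $Z(Q)$. The value of $\mu$ on it is $\eta=\phi_{\nu,\lambda}([q_0,x^r])^{p^2}$, which is a primitive $r$-th root of unity. Hence
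$$
\mu'(\hat y^{\,g})=\eta^i\mu'(\hat y)\qquad\text{for all } g\in Q(S\cap P)Yx^i .
$$
So no element of $J(\mu')$ has an image of order $r$ in $T/T_0$, and the claim follows.
\end{proof}

We now choose a particular $\kappa$. We have $\Gamma=\Gamma_0P_1T$, and the group $\Gamma_0\cap P_1T=Z(P_1)T_0\langle s\rangle$ fixes $\kappa_{1,1}$. So there is a $P_1T$-invariant $\kappa\in\Irr(Q)$ whose component on $Q_0$ is $\kappa_{1,1}$.

\begin{claim}\label{stab}
$\Gamma(\kappa)=P_1T$.
\end{claim}

\begin{proof}
It is enough to show that $A(\kappa)\leq Z(P_1)$. If $(0,e,u,z)$ fixes $\kappa$, then it fixes $\kappa_{1,1}$, and so $u_1+u_2=0$. Since $A(\kappa)$ is $x$-invariant, we also have $\zeta^2u_1+\zeta^{-2}u_2=0$. Thus $u=0$ for every element of $A(\kappa)$. Since $A(\kappa)$ is $P_1$-invariant, it follows that $\beta(d,e)=0$ for all $d\in V$. Hence $e=0$.
\end{proof}

Let $B=\prod_tB_0^t$, which is normal in $G$, and let $\mu\in\Irr(B)$ lie under $\kappa$. As $\mu$ determines $\kappa$, we have $G(\mu)\le G(\kappa)$. So $H=G(\mu)/\Ker(\mu)$ is a central extension of $P_1T$ by $B/\Ker(\mu)$. We identify its normal Sylow $p$-subgroup with $P_1$. Then $H/P_1=R\rtimes\langle\tilde s\rangle$, where $R$ is an $r$-group and $\tilde s$ has order $4$. Furthermore $R=R_1R_2$, where $R_1$ and $R_2$ are the images of $N(\mu)$ and $BY$. Both are normal in $H/P_1$. Both are abelian, since $R_1$ is cyclic modulo a central subgroup and $BY$ is abelian.

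The character $\mu$ has an odd number of extensions to $R_1$, so $\tilde s$ fixes one of them, say $\rho$. The stabilizer $R(\rho)=R_1R_2(\rho)$ is abelian modulo $\Ker(\rho)$. So $\rho$ has an odd number of linear extensions to $R(\rho)$, and again $\tilde s$ fixes one of them. Hence $\rho$ extends to a linear character $\hat\rho$ of $I=H(\rho)$.

Let $\gamma\in\Irr(P_1)$ have degree $p$. It is $H$-invariant and $P_1$ is a normal Sylow subgroup, so $\gamma$ has an extension $\hat\gamma\in\Irr(H)$. Let $\xi_1=\hat\gamma_I\hat\rho$, and let $\theta_1$ be its restriction to $N(\mu)/\Ker(\mu)$. By Gallagher's theorem, $\theta_1$ is irreducible and its stabilizer in $H$ is $I$. After inflation, Clifford's theorem shows that $\theta=\theta_1^N$ is irreducible. It also shows that the stabilizer of $\mu$ in $G(\theta)$ is the inverse image of $I$, and that
$$
\xi=\xi_1^{G(\theta)}\in\Irr(G(\theta)|\theta).
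$$
Thus $\chi=\xi^G$ is irreducible. Its degree is odd, because $\xi_1(1)=p$ and $4$ divides $|I|$.

\begin{claim}
$\xi$ is not monomial.
\end{claim}

\begin{proof}
Otherwise $\xi_1$ is monomial, by Lemma \ref{lin}, and so $I$ has a subgroup of index $p$. This subgroup contains a Hall $p'$-subgroup of $I$ and meets $P_1$ in a subgroup of index $p$. Hence $I$ leaves a line of $P_1/Z(P_1)\cong V$ invariant. This is impossible, since $I$ maps onto $T/T_0$ and $V$ is irreducible.
\end{proof}

This proves (1). Part (2) follows from (1), Claim \ref{mgroup} and Lemma \ref{cliff}.
\end{proof}

The group $N$ constructed above is itself an M-group. Indeed, no subgroup of $P\langle x\rangle$ is full, so the first paragraph of the proof of Claim \ref{mgroup}, together with Lemma \ref{easy}(i), handles all its irreducible characters. Thus the example does not decide whether normal subgroups of odd order in arbitrary M-groups are M-groups. It shows that a positive answer cannot come from nilpotent linear limits taken in the whole group.

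\end{document}
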